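\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Scalg}{\mathrm{Scal}^g}
\newcommand{\Smin}{\mathrm{Scal}^g_{\min}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Eigenvalue estimates via a Killing field]{Eigenvalue estimates for Dirac operators with parallel torsion via a unit Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53C25, 58J50}

\begin{abstract}
Let $D^{1/3}=D^g+T/4$ be the Dirac operator attached to a metric connection with parallel skew torsion $T$ on a compact spin manifold. Agricola, Friedrich and Kassuba bounded its spectrum from below in dimension $4$ and on $5$-dimensional Sasakian manifolds by deforming the spinorial connection. We obtain both estimates from one identity, which is the classical Schr\"odinger-Lichnerowicz formula split along a unit Killing field. No deformation and no Weitzenb\"ock formula with torsion is used. The argument improves both bounds for large scalar curvature, and in dimension $4$ the result is sharp for every value of the parameters.
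\end{abstract}

\maketitle

\section{Introduction}

Friedrich's inequality \cite{Fr80} bounds the eigenvalues of the Riemannian Dirac operator $D^g$ of a compact spin manifold in terms of the minimum $\Smin$ of the scalar curvature. If the manifold carries a metric connection $\nabla=\nabla^g+\frac12T$ with skew-symmetric torsion $T$, the natural counterpart of $D^g$ is
\[
D^{1/3}\ =\ D^g+\tfrac14\,T ,
\]
see \cite{Bi89}, \cite{Ko99}, \cite{AF04a}. Throughout, $\lambda$ denotes the smallest eigenvalue of $(D^{1/3})^2$. Agricola, Friedrich and Kassuba proved two lower bounds for $\lambda$ when $\nabla T=0$ \cite[Theorems 3.1 and 4.1]{AFK}. In dimension $4$, with $T\ne0$ and $c:=\Smin/\|T\|^2$,
\begin{equation}\label{old4}
\lambda\ \geq\ \begin{cases}
\frac1{16}\big[\sqrt{6\,\Smin}-\|T\|\big]^2 & \text{for } 1/6\leq c\leq 3/2,\\[1mm]
\frac14\big[\Smin-\frac12\|T\|^2\big] & \text{for } c\geq 3/2 .
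\end{cases}
\end{equation}
On a $5$-dimensional Sasakian manifold with its characteristic torsion,
\begin{equation}\label{old5}
\lambda\ \geq\ \begin{cases}
\frac1{16}\big[1+\frac14\Smin\big]^2 & \text{for } -4<\Smin\leq 4(9+4\sqrt5),\\[1mm]
\frac5{16}\,\Smin & \text{for } \Smin\geq 4(9+4\sqrt5).
\end{cases}
\end{equation}
Their proof rests on the Schr\"odinger-Lichnerowicz formula with torsion and on the fact that $(D^{1/3})^2$ commutes with $T$ (\cite{AF04a}, \cite{AF04b}). The connection is deformed by a polynomial in $T$, the coefficients are optimized in each eigenbundle of $T$, and the resulting bounds are combined with one another and with Friedrich's inequality. The deformation method was continued in \cite{Ka10}, and in \cite{Ki14} for a family of Dirac operators on Sasakian manifolds. The twistorial method of \cite{ABK} applies to any parallel torsion, but it recovers neither the first line of \eqref{old4} nor \eqref{old5}. Its variant in \cite{AK} needs an additional splitting of the holonomy.

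The purpose of this note is a short common proof of \eqref{old4} and \eqref{old5}. Both geometries carry a unit Killing field $\xi$. We decompose the two norms in the classical formula
\begin{equation}\label{SL}
\|D^g\psi\|^2\ =\ \|\nabla^g\psi\|^2+\frac14\int_M\Scalg\,|\psi|^2
\end{equation}
according to the eigenbundles of Clifford multiplication by $\xi$. The two estimates then follow in a few lines each. Apart from \eqref{SL} and basic spin geometry (see \cite{Fr00}), their proof uses only the discreteness of the spectrum.

The individual tools are known. The splitting of $D^g$ into anticommuting vertical and horizontal parts and a term of order zero was used for circle bundles by Ammann and B\"ar \cite{AB98}; see \cite{GH} for Riemannian flows and \cite{Ni05} for contact manifolds. In the Sasakian case the horizontal part is the Kohn-Dirac operator, whose Weitzenb\"ock formula and eigenvalue bounds are treated in \cite{Pe05}, \cite{Le18}, \cite{HL}. The Riemannian inequality that appears in dimension $4$ is due to Alexandrov, Grantcharov and Ivanov \cite{AGI}. The idea of moving eigenspinors between the eigenbundles of $T$ comes from \cite{AFK}. Our contribution is to show that the horizontal identity alone yields both theorems. We derive that identity here, so the estimates depend on none of these papers.

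Section 2 contains the identity. In Section 3 we show that the first line of \eqref{old4} holds, and is sharp, for all $c\geq1/6$; this implies the second line (Theorem \ref{thm4}). In Section 4 we prove
\[
\lambda\ \geq\ \min\Big\{\tfrac1{16}\big[1+\tfrac14\Smin\big]^2,\ \tfrac13\big[\Smin+4\big]\Big\}\qquad(\Smin>-4),
\]
which implies \eqref{old5} (Theorem \ref{thm5}). We were unable to consult \cite{Ki14} and claim no priority for this improved constant. We also prove the supplementary assertions of \cite[Theorem 4.1]{AFK}. Two of them need a correction: one inequality must be strict, and the $\eta$-Einstein statement needs a hypothesis such as simple connectivity. Examples \ref{ex-end} and \ref{ex-lens} show that they fail otherwise.

\section{The Schr\"odinger-Lichnerowicz formula along a unit Killing field}

Let $(M^n,g)$, $n\geq3$, be a compact connected spin manifold with a Killing field $\xi$ of length one. Let $\eta$ be the dual $1$-form and $H:=\xi^\perp$. Then $\nabla^g_\xi\xi=0$, $\nabla^g_X\xi\in H$ and $d\eta(X,Y)=2g(\nabla^g_X\xi,Y)$. Vectors and forms act on spinors by Clifford multiplication, with $X\cdot X=-|X|^2$. The $2$-form $d\eta$ is horizontal, so it commutes with $\xi$, and so does the symmetric endomorphism
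\[
\Theta\ :=\ \eta\wedge d\eta\ =\ \xi\cdot d\eta .
\]
For spinor fields, $|\cdot|$ is the pointwise norm, $\|\cdot\|$ the $L^2$-norm, and $\langle\cdot,\cdot\rangle$ the real part of the $L^2$-product. Define the \emph{transversal connection} $\nb$ on the spinor bundle by
\begin{equation}\label{gauss}
\nabla^g_X\ =\ \nb_X+\tfrac12\,\xi\cdot(\nabla^g_X\xi)\quad(X\in H),\qquad
\nabla^g_\xi\ =\ \nb_\xi+\tfrac14\,d\eta .
\end{equation}

Locally, the orbits of $\xi$ are the fibres of a Riemannian submersion onto a manifold $N$. Let $e_1,\dots,e_{n-1}$ be the horizontal lifts of an orthonormal frame of $N$, so that $[\xi,e_i]=0$, and put $e_n=\xi$. In the corresponding trivialization,
$\nabla^g=d+\frac12\sum_{i<j}g(\nabla^ge_i,e_j)\,e_ie_j$.
The terms with $j=n$ add up to $\frac12\xi\cdot(\nabla^g\xi)$. For $i,j<n$, the form $g(\nabla^ge_i,e_j)$ takes the value $\frac12d\eta(e_i,e_j)$ on $\xi$, and on $H$ it agrees with the pull-back $\omega_{ij}$ of the Levi-Civita connection form of $N$. Hence
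\begin{equation}\label{local}
\nb\ =\ d+\frac12\sum_{i<j<n}\omega_{ij}\,e_ie_j .
\end{equation}
In particular, $\nb$ is metric and commutes with $\xi$. We write $\nabla^H\psi$ for the restriction of $\nb\psi$ to $H$, and we set
\[
A\ :=\ \xi\cdot\nb_\xi,\qquad B\ :=\ \sum_{i<n}e_i\cdot\nb_{e_i}.
\]

\begin{prop}\label{key}
\leavevmode
\begin{enumerate}
\item[a)] $D^g+\frac14\Theta=A+B$. The operators $A$ and $B$ are symmetric, $A$ commutes with $\xi$, and $B$ anticommutes with $\xi$ and with $A$. Thus $(A+B)^2=A^2+B^2$.
\item[b)] Every spinor field $\psi$ satisfies
\[
\|B\psi\|^2\ =\ \|\nabla^H\psi\|^2+\langle A\psi,\Theta\psi\rangle+\frac14\int_M\big(\Scalg+|\nabla^g\xi|^2\big)|\psi|^2 .
\]
\item[c)] If $\Theta\psi=0$, then
$\displaystyle\|B\psi\|^2\geq\frac{n-1}{4(n-2)}\,\min_M\big(\Scalg+|\nabla^g\xi|^2\big)\,\|\psi\|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Since $\sum_{i<n}e_i\cdot\nabla^g_{e_i}\xi=d\eta$, equation \eqref{gauss} gives
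\[
\xi\cdot\nabla^g_\xi\ =\ A+\tfrac14\Theta,\qquad\sum_{i<n}e_i\cdot\nabla^g_{e_i}\ =\ B-\tfrac12\Theta .
\]
The sum is $D^g$. As $\xi$ is divergence free, $A$ is symmetric, and then so is $B$. The relations with $\xi$ hold because $\nb$ commutes with $\xi$. In the trivialization \eqref{local}, $\nb_\xi$ is the ordinary derivative along $\xi$, and the coefficients of $B$ are invariant under the flow. So $\nb_\xi$ commutes with $B$, and $AB=-BA$.

b) Both sides are additive with respect to the two eigenbundles of $\xi$, so we may assume $\xi\cdot\psi=\pm i\psi$. Then $A\psi$, $\Theta\psi$ and $\nb_X\psi$ lie in the same eigenbundle as $\psi$, while $B\psi$ and $\xi\cdot(\nabla^g_X\xi)\cdot\psi$ lie in the other one. By Pythagoras' theorem,
\begin{align*}
\|D^g\psi\|^2&=\|(A-\tfrac14\Theta)\psi\|^2+\|B\psi\|^2,\\
\|\nabla^g\psi\|^2&=\|(A+\tfrac14\Theta)\psi\|^2+\|\nabla^H\psi\|^2+\frac14\int_M|\nabla^g\xi|^2|\psi|^2 .
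\end{align*}
Inserting these in \eqref{SL} gives b).

c) The Cauchy-Schwarz inequality gives $|B\psi|^2\leq(n-1)|\nabla^H\psi|^2$. Now apply b).
\end{proof}

\section{Parallel torsion in dimension $4$}

Here $\|T\|$ is the pointwise length of the parallel form $T$, normalized by $\|e_{123}\|=1$, where $e_{123}=e_1\wedge e_2\wedge e_3$.

\begin{thm}\label{thm4}
Let $(M^4,g)$ be a compact spin manifold with $\Smin>0$, and let $T\neq0$ be a $3$-form that is parallel for $\nabla=\nabla^g+\frac12T$. If $c=\Smin/\|T\|^2\geq1/6$, then
\[
\lambda\ \geq\ \frac1{16}\Big[\sqrt{6\,\Smin}-\|T\|\Big]^2\ \geq\ \frac14\Big[\Smin-\frac12\|T\|^2\Big].
\]
In particular, \eqref{old4} holds. The first bound is attained for every $c\geq1/6$, and $\lambda=0$ occurs for every $0<c\leq1/6$.
\end{thm}

\begin{proof}
Let $\xi$ be the unit vector field dual to $*T/\|T\|$. It satisfies $\nabla\xi=0$ and $T(\xi,\cdot,\cdot)=0$, hence $\nabla^g\xi=0$ and $\Theta=0$. Parts a) and c) of Proposition \ref{key} give
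\begin{equation}\label{agi}
\|D^g\psi\|^2\ =\ \|A\psi\|^2+\|B\psi\|^2\ \geq\ \tfrac38\,\Smin\,\|\psi\|^2 .
\end{equation}
Since $T=\pm\|T\|\,e_{123}$, we have $|T\psi|=\|T\|\,|\psi|$. By the triangle inequality,
\[
\|D^{1/3}\psi\|\ \geq\ \|D^g\psi\|-\tfrac14\|T\psi\|\ \geq\ \tfrac14\Big[\sqrt{6\,\Smin}-\|T\|\Big]\,\|\psi\| .
\]
The bracket is non-negative for $c\geq1/6$, which proves the first bound. It exceeds the second by $\frac1{16}\|T\|^2(\sqrt{2c}-\sqrt3)^2$. Example \ref{berger} proves the last sentence of the theorem.
\end{proof}

\begin{NB}
Inequality \eqref{agi} is the estimate of \cite{AGI}. It is quoted in \cite{AFK} but not used, because the squares of $D^g$ and $D^{1/3}$ differ by an unbounded operator. The operators themselves differ by a bounded one, and that suffices. A later remark in \cite{AFK} argues that the restriction $c\leq3/2$ is necessary, by evaluating the first bound at $T=0$ as $\frac32\Scalg$. The correct value is $\frac38\Scalg$, so no conflict arises.
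\end{NB}

\begin{exa}\label{berger}
For $s>1/2$, give $S^3=\mathrm{SU}(2)$ the Berger metric with a left-invariant orthonormal frame such that $[e_2,e_3]=2e_1$, $[e_3,e_1]=se_2$, $[e_1,e_2]=se_3$. Koszul's formula gives
\[
\nabla^g_{e_1}e_2=(s-1)e_3,\qquad\nabla^g_{e_2}e_3=e_1,\qquad\nabla^g_{e_3}e_1=e_2,\qquad\Scalg=4s-2 .
\]
Let $M^4=S^3\times S^1$, with the spin structure to which the frame lifts, and let $T=-t\,e_{123}$ with $t>0$. Then $\nabla$ preserves the unit field of $S^1$, and hence $T$. A spinor field that is constant in this frame satisfies
\[
D^g\psi\ =\ \tfrac12(s+1)\,e_{123}\cdot\psi,\qquad D^{1/3}\psi\ =\ \tfrac14(2s+2-t)\,e_{123}\cdot\psi .
\]
For $s=2$ and $0<t\leq6$, the eigenvalue $(6-t)^2/16$ equals the bound of Theorem \ref{thm4}, and $c=6/t^2$ covers $[1/6,\infty)$. For $t=2s+2$ we get $\lambda=0$, and $c=(4s-2)/(2s+2)^2$ covers $(0,1/6]$ as $s$ runs through $(1/2,2]$.
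\end{exa}

\section{Sasakian manifolds of dimension $5$}

Let $(M^5,g,\xi,\eta,\varphi)$ be a compact connected Sasakian spin manifold. Its characteristic torsion is $T=\eta\wedge d\eta=\Theta$ (see \cite{FI02}), so Proposition \ref{key} a) reads
\[
D^{1/3}\ =\ A+B,\qquad(D^{1/3})^2\ =\ A^2+B^2 .
\]
In an adapted frame $d\eta=2(e_{12}+e_{34})$, whence $|\nabla^g\xi|^2=4$ and $T^2=8(1-e_{1234})$. The eigenvalues of $T$ are $0$ and $\pm4$; the eigenbundle $\Sigma_0$ has rank two, and $\Sigma_4$, $\Sigma_{-4}$ are line bundles. The volume form acts by a scalar, so $\xi$ acts as a constant multiple of $e_{1234}$. Therefore $\Sigma_0$ and $\Sigma_4\oplus\Sigma_{-4}$ are the two eigenbundles of $\xi$. They are preserved by $A$ and $(D^{1/3})^2$, and interchanged by $B$.

Let $\lambda_0$ and $\lambda_{\pm4}$ be the smallest eigenvalues of $(D^{1/3})^2$ on these two bundles, so that $\lambda=\min\{\lambda_0,\lambda_{\pm4}\}$. Put
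\[
\kappa\ :=\ 1+\tfrac14\,\Smin .
\]

\subsection{The subbundle $\Sigma_0$}

\begin{prop}\label{p0}
If $\kappa>0$, then $\lambda_0\geq\frac43\kappa$ and $\lambda_0\geq\lambda_{\pm4}=\lambda$.
\end{prop}

\begin{proof}
Let $\psi\in\Gamma(\Sigma_0)$ be an eigenspinor for $\lambda_0$. By Proposition \ref{key} c),
\[
\lambda_0\|\psi\|^2\ =\ \|A\psi\|^2+\|B\psi\|^2\ \geq\ \|B\psi\|^2\ \geq\ \tfrac43\kappa\,\|\psi\|^2 .
\]
In particular $B\psi\neq0$. Since $B$ commutes with $A^2+B^2$, the section $B\psi$ of $\Sigma_4\oplus\Sigma_{-4}$ is again an eigenspinor for $\lambda_0$.
\end{proof}

\subsection{The subbundles $\Sigma_{\pm4}$}

\begin{prop}\label{p4}
If $\kappa>0$ and $\lambda<\lambda_0$, then $\lambda\geq\kappa^2/16$.
\end{prop}

\begin{proof}
Choose $\psi\neq0$ with $D^{1/3}\psi=y\psi$ and $y^2=\lambda$. Its $\Sigma_0$-component solves $(D^{1/3})^2\psi_0=\lambda\psi_0$, so it vanishes. The two components of $A\psi+B\psi=y\psi$ are therefore $A\psi=y\psi$ and $B\psi=0$. Proposition \ref{key} b) gives
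\begin{equation}\label{last}
0\ \geq\ \|\nabla^H\psi\|^2+y\,\langle\psi,T\psi\rangle+\kappa\|\psi\|^2\ \geq\ (\kappa-4|y|)\,\|\psi\|^2 .
\end{equation}
Hence $|y|\geq\kappa/4$.
\end{proof}

These two propositions contain the estimate. For the limiting case, recall that $M$ is \emph{$\eta$-Einstein} if $\Ric^g$ is a linear combination of $g$ and $\eta\otimes\eta$ with constant coefficients. We use the standard fact that the local quotients $N$ of a Sasakian manifold are K\"ahler, with K\"ahler form $\frac12d\eta$ and Ricci tensor $(\Ric^g+2g)|_H$ \cite[Chapter 7]{BG}. The spinor constructed next is a Sasakian quasi-Killing spinor in the sense of \cite{FK00}.

\begin{prop}\label{pE}
If $M$ is $\eta$-Einstein and simply connected, there is a nonzero $\psi\in\Gamma(\Sigma_4)$ with $D^{1/3}\psi=-\frac\kappa4\psi$.
\end{prop}

\begin{proof}
Use a unitary frame of $N$ in \eqref{local}, so that $\omega_{13}=\omega_{24}$ and $\omega_{14}=-\omega_{23}$. On $\Sigma_4$ we have $e_{1234}=-1$ and $T=4$, hence $e_{24}=-e_{13}$, $e_{23}=e_{14}$ and $e_{12}=e_{34}=-\xi$. So $\nb$ restricts to the connection $d-\frac12(\omega_{12}+\omega_{34})\,\xi$ on $\Sigma_4$, where $\xi$ acts as a constant $\pm i$. Up to sign, $d(\omega_{12}+\omega_{34})$ is the Ricci form of $N$, which by hypothesis is a constant multiple of $d\eta$. Consequently $X\mapsto\nb_X-b\,\eta(X)\,\xi$ is a flat connection on $\Sigma_4$ for some real constant $b$.

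As $M$ is simply connected, there is a parallel section $\psi\neq0$. It satisfies $\nabla^H\psi=0$, $B\psi=0$ and $A\psi=-b\psi$. The scalar curvature is constant, and Proposition \ref{key} b) becomes $0=(\kappa-4b)\|\psi\|^2$.
\end{proof}

\begin{thm}\label{thm5}
Let $(M^5,g,\xi,\eta,\varphi)$ be a compact Sasakian spin manifold with $\Smin>-4$, and let $T=\eta\wedge d\eta$. Then
\[
\lambda\ \geq\ \begin{cases}
\frac1{16}\big[1+\frac14\Smin\big]^2 & \text{for } -4<\Smin\leq 244/3,\\[1mm]
\frac13\big[\Smin+4\big] & \text{for } \Smin\geq 244/3 .
\end{cases}
\]
In particular, \eqref{old5} holds. Moreover:
\begin{enumerate}
\item $\lambda_0\geq\lambda_{\pm4}=\lambda$.
\item If $\lambda<\frac1{16}\big[1+\frac14\Smin\big]^2$, then $\lambda_0=\lambda_{\pm4}$.
\item If $M$ is $\eta$-Einstein and simply connected, then $\frac1{16}\big[1+\frac14\Scalg\big]^2$ is an eigenvalue of $(D^{1/3})^2$. This holds for any value of $\Scalg$.
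\end{enumerate}
\end{thm}

\begin{proof}
Either $\lambda=\lambda_0\geq\frac43\kappa$ by Proposition \ref{p0}, or $\lambda\geq\kappa^2/16$ by Proposition \ref{p4}. The smaller of the two bounds is $\kappa^2/16$ exactly when $\kappa\leq64/3$, that is, when $\Smin\leq244/3$. To deduce \eqref{old5}, note that $4(9+4\sqrt5)<244/3$ and $\frac43\kappa>\frac5{16}\Smin$, and that $\kappa^2/16\geq\frac5{16}\Smin$ for $\Smin\geq4(9+4\sqrt5)$, with equality at the endpoint. Statements (1), (2) and (3) follow from Propositions \ref{p0}, \ref{p4} and \ref{pE}, respectively.
\end{proof}

\begin{NB}
The number $\lambda_{\pm4}$ is also the smallest eigenvalue on each of $\Sigma_4$ and $\Sigma_{-4}$ separately. Indeed, $\nb T=0$ because $N$ is K\"ahler, and Proposition \ref{key} gives $(D^{1/3})^2=\nb^*\nb+TA+1+\frac14\Scalg$. This operator preserves both line bundles. The parallel quaternionic structure of the spinor bundle in dimension $5$ anticommutes with vectors, hence with $T$ and $D^{1/3}$. It therefore interchanges the two line bundles and commutes with $(D^{1/3})^2$.
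\end{NB}

In \cite[Theorem 4.1]{AFK}, statement (2) is made for $\Smin>4(9+4\sqrt5)$ with equality allowed in its hypothesis. Statement (3) is made without simple connectivity, although the proposition it rests on assumes it. The following examples show that both statements fail in that generality.

\begin{exa}\label{ex-end}
Replace the round Sasakian metric $g$ of $S^5$ by $ag+a(a-1)\eta\otimes\eta$ with $a=3/10$. This metric is Sasakian and $\eta$-Einstein, with $\Scalg=24/a-4=76>4(9+4\sqrt5)$ and $\kappa=20$. Theorem \ref{thm5} gives $\lambda=\lambda_{\pm4}=\kappa^2/16=25$, whereas $\lambda_0\geq80/3$ by Proposition \ref{p0}. So the inequality in (2) must be strict.
\end{exa}

\begin{exa}\label{ex-lens}
Let $M=S^5/\Z_5$, where $\Z_5$ acts on $\C^3$ by scalars. This is a Sasaki-Einstein spin manifold with $\kappa=6$. Suppose that $\kappa^2/16=9/4$ were an eigenvalue. Then $\lambda=9/4<8\leq\lambda_0$, and equality holds throughout \eqref{last}. So $\psi$ is a section of one of the line bundles $\Sigma_{\pm4}$, and $\nabla^H\psi=0$. Since $H$ is a contact distribution, $|\psi|$ is constant, and this line bundle is trivial. Its square is $\Lambda^2_\C H$ or the dual bundle, so $c_1(H)=0$. But $H\oplus\C\cong(S^5\times\C^3)/\Z_5$, so $c_1(H)$ is three times a generator of $H^2(M;\Z)=\Z_5$, a contradiction.
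\end{exa}

\end{document}
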